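\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}
\newcommand{\calM}{\mathcal M}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\twice}{/\!\!/}
\newcommand{\trice}{/\!\!/\!\!/}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\begin{center}
{\LARGE\bf A direct construction of the Feix--Kaledin metric for K\"ahler quotients of vector spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
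\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $N$ be a K\"ahler quotient of a unitary representation $V$. Abasheva proved that the Feix--Kaledin metric exists on all of $T^*N$, and that $T^*N$ is an open subset of the complete hyperk\"ahler quotient of $T^*V$. We give a short proof that uses no invariant theory, no stability criterion and no quotient by a non-compact group. One scalar inequality and Brouwer's theorem produce the embedding. It preserves the tautological $1$-form, and this forces it to be open and holomorphic. The proof covers every level of the moment map and every stratum of a singular quotient. An example shows that the image need not be dense.
\end{quote}

\tableofcontents

\section{Introduction}

Cotangent bundles have been a source of hyperk\"ahler manifolds since Calabi found his metric on $T^*\mathbb P^n$ (\cite{Calabi}). The following definition collects the properties of that metric which make sense over any base. We write $\tau_N$ for the tautological holomorphic $1$-form on $T^*N$ and put $\Omega_N:=-d\tau_N$. The group $U(1)$ acts on $T^*N$ by rotating the fibers.

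\begin{definition}\label{FK}
Let $N$ be a K\"ahler manifold. A hyperk\"ahler structure on a $U(1)$-invariant neighbourhood of the zero section of $T^*N$ is a {\em Feix--Kaledin structure} if:
\begin{itemize}
\item[(a)] $I$ is the usual complex structure of $T^*N$, and $\omega_J+\I\omega_K=\Omega_N$;
\item[(b)] $U(1)$ acts by isometries;
\item[(c)] the metric induced on the zero section is the given metric of $N$.
\end{itemize}
\end{definition}

By (a), a rotation $\lambda$ multiplies the holomorphic symplectic form by $\lambda$, and the fixed locus is complex Lagrangian. So the action is HKLR-compatible in the terminology of \cite{Abasheva}.

\begin{theorem}[\cite{Feix}, \cite{Kaledin}]\label{FKthm}
If the metric of $N$ is real analytic, then some neighbourhood of the zero section carries a Feix--Kaledin structure. Near the zero section it is unique up to a fiberwise linear automorphism.
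\end{theorem}

We need this theorem only to speak of {\em the} Feix--Kaledin structure. The quotient metrics below come from polynomial data, so they are real analytic.

Our aim is a short proof of the main theorem of \cite{Abasheva}, which is stated in Section~1 and made precise in Section~3 of that paper. For a quotient by a compact group, a superscript $\circ$ denotes the open set of free orbits, and a subscript $(D)$ denotes the stratum of orbits with stabilizer conjugate to $D$.

\begin{theorem}\label{main}
Let $V$ be a unitary representation of a compact Lie group $C$. Let $N=V\twice C$ be the K\"ahler quotient for an arbitrary moment map, and let $M=T^*V\trice C$ be the corresponding hyperk\"ahler quotient.
\begin{itemize}
\item[(i)] The Feix--Kaledin structure exists on the whole of $T^*N^\circ$.
\item[(ii)] With this structure, $T^*N^\circ$ has a natural open embedding of hyperk\"ahler manifolds into the open subset $M^\circ\subset M$. The metric space $M$ is complete.
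\item[(iii)] For every stratum $N_{(D)}$, the Feix--Kaledin structure exists on the whole of $T^*N_{(D)}$, and $T^*N_{(D)}$ has a natural open embedding of hyperk\"ahler manifolds into $M_{(D)}$.
\end{itemize}
\end{theorem}

If $C$ acts freely on the zero level of the moment map in $V$, then $N^\circ=N$. We do not assume that $C$ is connected, or that the level is rational or regular. The embedding in (iii) is a small addition to \cite{Abasheva}.

An open embedding $T^*N\subset M$ was obtained for tori by Bielawski and Dancer (\cite{BD}, 7.1), and for general $C$ and regular levels by Proudfoot (\cite{Proudfoot}, Prop.~2.4). Abasheva treated arbitrary levels and identified the metric. Both general proofs present $N$ and $M$ as quotients of sets of (semi)stable points by the complexification $G$ of $C$, and then compare these sets. Proudfoot's argument is brief because it quotes the equivalence of symplectic and GIT quotients (\cite{KN}, \cite{King}). Abasheva's uses the analytic form of this equivalence (\cite{HH}), the analytic Hilbert--Mumford criterion (\cite{Mundet}, \cite{Teleman}) and the theory of good quotients.

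We construct the same map without any of these results. Both $T^*N^\circ$ and $M^\circ$ are quotients by the {\em compact} group $C$ of explicit submanifolds of $T^*V$. We slide the first submanifold into the second along $G$-orbits. Sliding preserves the tautological form, so the resulting map is automatically open and holomorphic. There is thus no need to show that the stable set is open, that $G$ acts properly on it, or that its quotient is a complex manifold with the right complex structure. Beyond the construction of the quotients in the statement, we use the polar decomposition, the implicit function theorem and Brouwer's fixed point theorem.

The individual ingredients are classical. Lemma~\ref{unique} is the monotonicity argument of Kempf and Ness \cite{KN}. Lemma~\ref{exist} replaces the stability computation of \cite{Abasheva}, Section~3.1, and its topological way of finding a balanced point is in the spirit of Hersch \cite{Hersch}. The descent of the tautological form is standard in cotangent bundle reduction, and is also used in \cite{Abasheva}. What we contribute is the direct argument assembled from them.

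Section~2 fixes notation and recalls the quotient constructions. Section~3 proves Theorem~\ref{main} and ends with an example in which the embedding is not dense. The further results of \cite{Abasheva}, on metric completions, affineness and positivity of $TN$, are not treated here.

\section{Preliminaries on Reduction}

\subsection{K\"ahler and hyperk\"ahler quotients of vector spaces}

Let $X:=T^*V=V\oplus V^*$ with its Hermitian product $(\cdot,\cdot)$. We regard $V$ and $V^*$ as subspaces of $X$. The tautological form at $(v,\alpha)$ is $\tau=\alpha(dv)$. The flat hyperk\"ahler structure of $X$ has $I=\I$ and $\omega_J+\I\omega_K=\Omega:=-d\tau$.

We assume that $C\subset U(V)$. This loses nothing: the moment map is constant on $X$ in the directions of the kernel of the representation, so either it vanishes in these directions or the quotients are empty. Let $\fc$ be the Lie algebra of $C$, and put $\fp:=\I\fc$ and $\fg:=\fc\oplus\fp$. The {\em polar decomposition} (\cite{BtD}, Ch.~III, \S8) says that
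$$
G:=\{ke^A\mid k\in C,\ A\in\fp\}
$$
is a closed subgroup of $GL(V)$ with Lie algebra $\fg$. It acts on $X$ by $g(v,\alpha)=(gv,\alpha g^{-1})$. Each $A\in\fp$ then acts on $X$ as a Hermitian operator preserving $V$ and $V^*$. We give $\fp$ the Hilbert--Schmidt norm of $\operatorname{End}(V)$, so the eigenvalues of $A$ on $X$ are at most $\|A\|$ in absolute value.

Fix a $C$-invariant $\theta\in\fp^*$. Define $\mu\colon X\to\fp^*$ and $\calM\colon X\to\fg^*$ by
\begin{equation}\label{moment}
\langle\mu(x),A\rangle=(Ax,x)-\theta(A),\qquad
\langle\calM(v,\alpha),\xi\rangle=\alpha(\xi v).
\end{equation}
Up to a factor $2$ and the identification $\fp\cong\fc$, every moment map on $V$ is $\mu|_V$ for some $\theta$, and $\mu$ is its extension to $X$. The map $\calM$ is the holomorphic moment map. Both maps are $C$-equivariant, and $\calM^{-1}(0)$ is $G$-invariant because $g^{-1}\fg g=\fg$. By definition,
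\begin{align*}
N&=S/C, & S&:=V\cap\mu^{-1}(0),\\
M&=L/C, & L&:=\mu^{-1}(0)\cap\calM^{-1}(0).
\end{align*}
Let $S^\circ\subset S$ and $L^\circ\subset L$ be the open sets of points with trivial stabilizer in $C$. Let $\rho\colon S^\circ\to N^\circ$ and $r\colon L^\circ\to M^\circ$ be the projections.

\begin{theorem}[\cite{HKLR}, \S3]\label{HKLR}
The sets $S^\circ\subset V$ and $L^\circ\subset X$ are submanifolds of real codimension $\dim C$ and $3\dim C$. The manifold $N^\circ$ is K\"ahler, the manifold $M^\circ$ is hyperk\"ahler, and $\rho$ and $r$ are Riemannian submersions. Moreover:
\begin{itemize}
\item[(i)] For $v\in S^\circ$ one has $T_vS^\circ=\fc v\oplus H_v$, where $H_v:=(\fg v)^\perp\subset V$, and $d\rho\colon H_v\to T_{\rho(v)}N^\circ$ is a complex linear isometry.
\item[(ii)] The form $\Omega_M:=\omega_J+\I\omega_K$ of $M^\circ$ satisfies $r^*\Omega_M=\Omega|_{L^\circ}$.
\end{itemize}
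\end{theorem}

In particular, $\dim M^\circ=2\dim N^\circ$ whenever $N^\circ$ is non-empty.

\subsection{Strata}\label{strata}

This subsection is needed only for Theorem~\ref{main}\,(iii). It recalls how the strata are described in \cite{SL} and \cite{DS}.

Let $D$ be the stabilizer of a point $v_0\in S$, and let $W$ be the quotient by $D$ of its normalizer in $C$. Denote their Lie algebras by $\fd$ and $\fw$. The group $W$ acts faithfully and unitarily on the fixed space $V^D$, and $T^*V^D=X^D$. Since $\theta(A)=(Av_0,v_0)$, the form $\theta$ vanishes on $\I\fd$ and so induces an invariant form on $\I\fw$. We mark with a prime the objects attached to $V^D$, $W$ and this form.

Averaging over $D$ shows that $\fc^D\to\fw$ is onto. It also shows that a $D$-invariant linear form on $\fc$ is zero as soon as it vanishes on $\fc^D$. For $x\in X^D$ this applies to $\mu(x)$ and $\calM(x)$, and gives $S'=S\cap V^D$ and $L'=L\cap X^D$. Hence
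$$
N_{(D)}=\{v\in S'\mid\Stab_C(v)=D\}/W,\qquad
M_{(D)}=\{x\in L'\mid\Stab_C(x)=D\}/W.
$$
These are open subsets of $(N')^\circ$ and $(M')^\circ$. The K\"ahler and hyperk\"ahler structures of the strata are the ones they inherit in this way.

\section{The Cotangent Bundle inside the Hyperk\"ahler Quotient}

\subsection{Zeros of the moment map on complex orbits}

Every real number $t$ satisfies
\begin{equation}\label{scalar}
t(e^{2t}-1)\ge\frac{t^2}{1+|t|}\qquad\text{and}\qquad te^{2t}\ge-1,
\end{equation}
as one sees from $e^{2|t|}\ge1+|t|$. Applying the first inequality to the eigenvalues of $A\in\fp$, we get for all $x\in X$
\begin{equation}\label{key}
\langle\mu(e^Ax)-\mu(x),A\rangle=\bigl(A(e^{2A}-1)x,x\bigr)\ge\frac{|Ax|^2}{1+\|A\|}.
\end{equation}
If $x$ has trivial stabilizer in $C$, then the map $A\mapsto Ax$ is injective on $\fp$.

\begin{lemma}\label{unique}
Let $x\in X$ and $g=ke^A\in G$, and suppose that $\mu(x)=\mu(gx)=0$. Then $Ax=0$. In particular, $g\in C$ if $x$ has trivial stabilizer in $C$.
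\end{lemma}

\begin{proof}
The set $\mu^{-1}(0)$ is $C$-invariant, so $\mu(e^Ax)=0$. Now apply \eqref{key}.
\end{proof}

\begin{lemma}\label{exist}
For all $v\in S^\circ$ and $\alpha\in V^*$ there is $A\in\fp$ with $\mu(e^A(v,\alpha))=0$.
\end{lemma}

\begin{proof}
Put $\Phi(A):=\mu(e^A(v,\alpha))$, and identify $\fp^*$ with $\fp$. Using $\mu(v)=0$, inequality \eqref{key} and the second inequality in \eqref{scalar}, we find
$$
\langle\Phi(A),A\rangle=\langle\mu(e^Av),A\rangle+(Ae^{2A}\alpha,\alpha)\ge\frac{|Av|^2}{1+\|A\|}-|\alpha|^2.
$$
Since $|Av|\ge c\|A\|$ for some $c>0$, this is positive on a large sphere $\|A\|=R$. Suppose that $\Phi$ has no zero. By Brouwer's theorem, the map $A\mapsto-R\,\Phi(A)/\|\Phi(A)\|$ of the ball $\|A\|\le R$ to itself has a fixed point. That point lies on the sphere and has $\langle\Phi(A),A\rangle<0$, a contradiction.
\end{proof}

\subsection{The embedding}

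\begin{theorem}\label{free}
There is a natural open embedding $f\colon T^*N^\circ\to M^\circ$ which pulls the hyperk\"ahler structure of $M^\circ$ back to a Feix--Kaledin structure.
\end{theorem}

\noindent{\bf Proof. Step 1:} We describe $T^*N^\circ$. Let
$$
B:=\{(v,\alpha)\in X\mid v\in S^\circ,\ \alpha(\fg v)=0\}\subset\calM^{-1}(0).
$$
By Theorem~\ref{HKLR}\,(i), the fiber of $B$ over $v$ is $H_v^*=T^*_{\rho(v)}N^\circ$. So $B$ is the vector bundle $\rho^*T^*N^\circ$, and the projection $q\colon B\to T^*N^\circ$ is a principal $C$-bundle. The covector $\beta=q(v,\alpha)$ satisfies $\beta\circ d\rho=\alpha$ on $T_vS^\circ$: this holds on $H_v$ by definition, and both sides vanish on $\fc v$. In other words,
\begin{equation}\label{taut}
q^*\tau_N=\tau|_B.
\end{equation}

\noindent{\bf Step 2:} We define $f$. Let $b=(v,\alpha)\in B$. By Lemma~\ref{unique}, any $g\in G$ with $gv\in S$ lies in $C$. Hence $G$ acts freely on the orbit $Gb$, and $Gb\cap B=Cb$. This orbit meets $\mu^{-1}(0)$ by Lemma~\ref{exist}, and the intersection is a single $C$-orbit by Lemma~\ref{unique}. As $Gb\subset\calM^{-1}(0)$, the formula
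\begin{equation}\label{deff}
f(q(b)):=Gb\cap\mu^{-1}(0)
\end{equation}
defines a map $T^*N^\circ\to M^\circ$. It is injective because $Gb\cap B=Cb$.

\medskip
\noindent{\bf Step 3:} We show that $f$ is smooth. Fix $b_0\in B$, and choose $g_0\in G$ with $y:=g_0b_0\in L^\circ$. For $0\ne A\in\fp$,
$$
\frac{d}{dt}\Big|_{t=0}\langle\mu(e^{tA}y),A\rangle=2|Ay|^2>0.
$$
So the differential of $A\mapsto\mu(e^Ay)$ at $0$ is an isomorphism $\fp\to\fp^*$. The implicit function theorem gives a smooth function $A(b)$ near $b_0$ with $\mu(e^{A(b)}g_0b)=0$. Put $\gamma(b):=e^{A(b)}g_0$ and $F(b):=\gamma(b)b$. Then $F$ is a smooth map to $L^\circ$, and $f\circ q=r\circ F$ near $b_0$.

\medskip
\noindent{\bf Step 4:} We show that $f$ is open and holomorphic. The form $\gamma^{-1}d\gamma$ takes values in $\fg$, and $\alpha(\fg v)=0$ on $B$. Therefore
\begin{equation}\label{slide}
F^*\tau=\alpha\bigl(\gamma^{-1}d(\gamma v)\bigr)=\alpha(dv)+\alpha\bigl((\gamma^{-1}d\gamma)v\bigr)=\tau|_B.
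\end{equation}
By Theorem~\ref{HKLR}\,(ii), \eqref{slide} and \eqref{taut},
$$
q^*f^*\Omega_M=F^*\Omega=\Omega|_B=q^*\Omega_N.
$$
Since $q$ is a surjective submersion, $f^*\Omega_M=\Omega_N$. The form $\Omega_N$ is non-degenerate, so $f$ is an immersion. An injective immersion between manifolds of equal dimension is an open embedding.

A holomorphic symplectic form $\sigma$ determines the complex structure, because $\operatorname{Re}\sigma$ is non-degenerate and $\operatorname{Re}\sigma(I\cdot,\cdot)=-\operatorname{Im}\sigma$. Hence $f$ is holomorphic. This proves condition (a) of Definition~\ref{FK}.

\medskip
\noindent{\bf Step 5:} We check the two metric conditions. For $|\lambda|=1$, the map $(v,\alpha)\mapsto(v,\lambda\alpha)$ is an isometry of $X$ that commutes with $G$ and preserves $\mu$, $B$ and $L^\circ$. It induces the fiber rotation on $T^*N^\circ$ and an isometry of $M^\circ$. By \eqref{deff}, $f$ intertwines the two, which gives (b).

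On the zero section, $f$ is induced by the isometric inclusion $S^\circ\subset L^\circ$. This inclusion sends vectors orthogonal to the $C$-orbits to vectors orthogonal to the $C$-orbits. Since $\rho$ and $r$ are Riemannian submersions, (c) follows. \qed

\medskip
The same construction handles every stratum.

\begin{theorem}\label{all}
For every stratum $N_{(D)}$ there is a natural open embedding $T^*N_{(D)}\to M_{(D)}$ which pulls the hyperk\"ahler structure of $M_{(D)}$ back to a Feix--Kaledin structure.
\end{theorem}

\begin{proof}
In the notation of Section~\ref{strata}, apply Theorem~\ref{free} to the action of $W$ on $V^D$, and restrict the embedding to the open subset $T^*N_{(D)}\subset T^*(N')^\circ$. It remains to see that the image lies in $M_{(D)}$.

A point of the image is represented by $y=e^A(v,\alpha)\in X^D$, where $v\in S$ has stabilizer $D$ and $A\in\I\fc^D$. Suppose that $k\in C$ fixes $y$. Then $g:=e^{-A}ke^A$ fixes $v$. Write $g=k_1e^{A_1}$. Lemma~\ref{unique} gives $A_1v=0$, and hence $k_1v=v$. Thus $A_1\in\I\fd$ and $k_1\in D$, so $g$ commutes with $e^A$. It follows that $k=g$ fixes $v$, that is, $k\in D$.
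\end{proof}

\subsection{Completeness}

There are two natural distances between $C$-orbits in $L$. Let $d$ be their Euclidean distance in $X$. Let $\delta$ be the infimum of the lengths of paths in $L$ joining them, with $\delta=\infty$ if there is no such path. When $C$ acts freely on $L$, the distance $\delta$ is the Riemannian distance of $M$.

\begin{proposition}\label{complete}
The space $M$ is complete for both $d$ and $\delta$.
\end{proposition}

\begin{proof}
Take a Cauchy sequence of orbits, and pass to a subsequence in which the $n$-th term is at distance less than $2^{-n}$ from the next. Since $C$ acts by isometries, we can choose representatives $x_n\in L$ successively so that $x_n$ is joined to $x_{n+1}$ by a path of length less than $2^{-n}$. The path lies in $X$ in the case of $d$, and in $L$ in the case of $\delta$. As $L$ is closed, the $x_n$ converge to some $x\in L$. The paths from the $n$-th one onwards join $x_n$ to $x$, with total length at most $2^{1-n}$. Hence $Cx_n\to Cx$.
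\end{proof}

Theorems~\ref{free} and~\ref{all} and Proposition~\ref{complete} together prove Theorem~\ref{main}.

\subsection{Example: an image which is not dense}

Density of the image is not part of Theorem~\ref{main}. It is asserted in \cite{Proudfoot}, Prop.~2.4, and in \cite{Abasheva}, Section~3.3, where it serves to identify $M$ with the metric completion of $T^*N$. We show that it can fail, even for a connected group acting freely on $L$. The starting point is the known fact that $T^*(\C^2\oplus\C^2)\trice SU(2)$ has two irreducible components (see \cite{FH}, Section~2).

Let $C=SU(2)\times U(1)$ act on $V=\C^2\oplus\C^2$ by $(k,t)(u,w)=(tku,kw)$. Let $\theta$ vanish on $\I\mathfrak{su}(2)$ and take the value $1$ on the projector to the first summand. Write points of $X$ as $(u,w,\alpha,\beta)$, where $u,w$ are columns and $\alpha,\beta$ are rows. By \eqref{moment}, such a point lies in $L$ if and only if
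$$
\alpha u=0,\qquad |u|^2-|\alpha|^2=1,
$$
and the two matrices
$$
P:=u\alpha+w\beta,\qquad Q:=uu^*+ww^*-\alpha^*\alpha-\beta^*\beta
$$
are scalar. In particular $u\ne0$.

Suppose that $u$ and $w$ are independent. Then $Pu=(\beta u)w$ is a multiple of $u$, so $P=0$ and $\alpha=\beta=0$. The remaining equations say that $(u,w)$ is an orthonormal basis. These points make up $S$, and they form one free orbit.

Suppose that $w=su$. Then $P$ has rank at most one, so $P=0$ and $\alpha=-s\beta$. Now $Q=(1+|s|^2)(uu^*-\beta^*\beta)$ is non-positive on $u^\perp$ and non-negative on $\ker\beta$. Hence $Q=0$, and $\beta=zu^*$ with $|z|=1$. The equation $\alpha u=0$ forces $s=0$. We are left with the points $(u,0,0,zu^*)$ with $|u|=|z|=1$, which form a second free orbit.

We have shown the following.

\begin{proposition}
For this representation $C$ acts freely on $L$, the space $T^*N$ is one point, and $M$ consists of two points. In particular, $T^*N$ is not dense in $M$.
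\end{proposition}

\begin{remark}
Taking the product with the scalar action of $U(1)$ on $\C^{n+1}$ at a positive level gives $N=\mathbb P^n$, with $M$ a disjoint union of two copies of $T^*\mathbb P^n$.
\end{remark}

{\small
\begin{thebibliography}{HKLR}

\bibitem[A]{Abasheva} A. Abasheva, {\em Feix--Kaledin metric on the total spaces of cotangent bundles to K\"ahler quotients}, Int. Math. Res. Not. 2022, no.~17, 13054--13098; arXiv:2007.05773.

\bibitem[BD]{BD} R. Bielawski, A. Dancer, {\em The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. 8 (2000), 727--760.

\bibitem[BtD]{BtD} T. Br\"ocker, T. tom Dieck, {\em Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[C]{Calabi} E. Calabi, {\em M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

\bibitem[DS]{DS} A. Dancer, A. Swann, {\em The geometry of singular quaternionic K\"ahler quotients}, Internat. J. Math. 8 (1997), 595--610.

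\bibitem[F]{Feix} B. Feix, {\em Hyperk\"ahler metrics on cotangent bundles}, J. reine angew. Math. 532 (2001), 33--46.

\bibitem[FH]{FH} G. Ferlito, A. Hanany, {\em A tale of two cones: the Higgs branch of $Sp(n)$ theories with $2n$ flavours}, arXiv:1609.06724.

\bibitem[H]{Hersch} J. Hersch, {\em Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem[HH]{HH} P. Heinzner, A. Huckleberry, {\em Analytic Hilbert quotients}, in: Several complex variables, MSRI Publ. 37, Cambridge Univ. Press, 1999, 309--349.

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek, {\em Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

\bibitem[Ka]{Kaledin} D. Kaledin, {\em A canonical hyperk\"ahler metric on the total space of a cotangent bundle}, arXiv:math/0011256.

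\bibitem[Ki]{King} A. King, {\em Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[KN]{KN} G. Kempf, L. Ness, {\em The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[M]{Mundet} I. Mundet i Riera, {\em A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. reine angew. Math. 528 (2000), 41--80.

\bibitem[P]{Proudfoot} N. Proudfoot, {\em Hyperk\"ahler analogues of K\"ahler quotients}, Ph.D. thesis, Berkeley, 2004; arXiv:math/0405233.

\bibitem[SL]{SL} R. Sjamaar, E. Lerman, {\em Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.

\bibitem[T]{Teleman} A. Teleman, {\em Symplectic stability, analytic stability in non-algebraic complex geometry}, Internat. J. Math. 15 (2004), 183--209.

\end{thebibliography}
}

\end{document}
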